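# A short proof that the principal W-algebra of gl(m|n) is a truncated shifted Yangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Brundan and Goodwin proved that the Miura transform identifies the principal finite W-algebra of $\mathfrak{gl}_{m|n}$ with a truncated shifted Yangian of $\mathfrak{gl}_{1|1}$. We give a short proof, including the explicit generators and the presentation. We realize the W-algebra as the centralizer of one quadratic element $\omega$. Two leading-term arguments then bound the algebra from above and show that the Miura transform is injective. One matrix identity, $[\omega,A]=A\Theta-\Theta A$, produces the generators.

## 1. Introduction

**Known results.** The theorem is due to Brown, Brundan and Goodwin [BBG, Theorems 4.5 and 3.5], who followed the method of Brundan and Kleshchev [BK] for $\mathfrak{gl}_N$. Peng [Pe] extended that method to all even nilpotent elements of $\mathfrak{gl}_{m|n}$. These are the two proofs of the full statement that I know. The shorter one, in [BBG], has three substantial ingredients.

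1. The explicit generators are shown to be invariant by a column-determinant calculation for rectangles, followed by an induction on columns. The induction has several cases and uses the main theorem for the smaller pyramid.
2. The PBW theorem for W-superalgebras is imported as a super version of the Gan–Ginzburg theorem [GG].
3. A PBW theorem for truncated shifted Yangians is deduced from Gow's PBW theorem by another induction.

Parts of the argument have other treatments. For $\mathfrak{gl}_N$, De Sole, Kac and Valeri [DKV] obtain invariants from a quasideterminant, and De Sole, Fedele and Valeri [DFV] give a more direct recursive proof of invariance. Derkachov and Getta [DG] have recently used quasideterminants to streamline the construction and invariance properties of the Brundan–Kleshchev matrix. Injectivity of Miura maps is known in general [Ly, Nak].

**What is new.** The contribution is a proof of the full theorem that dispenses with all three ingredients. It treats every two-row pyramid at once, with no induction on the pyramid, no cohomology and no Slodowy slice. The PBW theorems for the W-algebra and the truncated shifted Yangian come out as conclusions. Besides the ordinary PBW theorem and the invariance of the Casimir tensor, the only outside input is the Fact in §2, which is already needed to state the theorem.

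**Borrowed ideas.** Our derivation $[\omega,\,\cdot\,]$ is a form of the first BRST differential, and passing to top-degree terms is standard in that setting [BT, BGK]. An entrywise affine analogue of Lemma 5, for rectangles, is used by Arakawa and Molev [AM]. Lemma 4 is [BK, Lemma 9.2], reproved here. I claim no priority for the use of quasideterminants.

## 2. The theorem

We work over $\mathbb C$. Brackets are supercommutators, and matrices are multiplied without extra signs. For a series $g$ in $u^{-1}$, we write $g^{(r)}$ for the coefficient of $u^{-r}$. An *ordered supermonomial* is an ordered monomial in which no odd factor is repeated.

### The W-algebra

Fix integers $k,s_{12},s_{21}\ge0$ with $l=k+s_{12}+s_{21}\ge1$. Put $s_{11}=s_{22}=0$, $\sigma=(s_{ij})$, and
$$n_{11}=k,\qquad n_{12}=k+s_{12},\qquad n_{21}=k+s_{21},\qquad n_{22}=l.$$
The pyramid has two rows of boxes. Row 1 occupies columns $s_{21}+1,\dots,s_{21}+k$, and row 2 occupies columns $1,\dots,l$. If $k>0$, then $n_{ij}$ counts the columns from the first box of row $i$ to the last box of row $j$.

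Give the rows opposite parities $|1|\ne|2|$, and give each box $p$ the parity $|p|$ of its row. Let $\mathfrak g=\mathfrak{gl}_{m|n}$ have matrix units $e_{pq}$ indexed by boxes, and put $E_{pq}=(-1)^{|p|}e_{pq}$. Grade $\mathfrak g$ and $U(\mathfrak g)$ by
$$\deg e_{pq}=\operatorname{col}q-\operatorname{col}p .$$
Let $\mathfrak m,\mathfrak h,\mathfrak p$ be the parts of $\mathfrak g$ of negative, zero and non-negative degree.

Let $K$ be the numerical matrix with $K_{pq}=1$ if $q$ is the right neighbour of $p$, and $K_{pq}=0$ otherwise. The principal nilpotent is $e=\sum K_{pq}e_{pq}$. The functional $\chi(x)=\operatorname{str}(xe)$ satisfies $\chi(E_{pq})=K_{qp}$ and restricts to a character of $\mathfrak m$. Put $\mathfrak m_\chi=\{x-\chi(x):x\in\mathfrak m\}$ and
$$W=\{y\in U(\mathfrak p): y\,\mathfrak m_\chi\subseteq\mathfrak m_\chi U(\mathfrak g)\}.$$

Fix a constant $\kappa$ and set
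$$\rho_p=\kappa-\sum_{\operatorname{col}a\le\operatorname{col}p}(-1)^{|a|},\qquad
X_{pq}=\begin{cases}E_{pq}+\delta_{pq}\rho_p&\text{if }\operatorname{col}p\le\operatorname{col}q,\\0&\text{otherwise.}\end{cases}$$
The shift $\tilde\rho$ of [BBG] corresponds to $\kappa=1$ if row 2 is even, and to $\kappa=0$ otherwise.

The *Miura transform* is the homomorphism $\mu:U(\mathfrak p)\to U(\mathfrak h)$ sending $X_{pq}$ to $E_{pq}$ if $\operatorname{col}p=\operatorname{col}q$, and to $0$ otherwise. Its kernel is the positive-degree part $U(\mathfrak p)_{>0}$.

### The explicit elements

A *chain* from row $i$ to row $j$ is a sequence of $s\ge1$ pairs of boxes $(p_1,q_1),\dots,(p_s,q_s)$ such that
$$\operatorname{row}p_1=i,\qquad \operatorname{row}q_c=\operatorname{row}p_{c+1},\qquad \operatorname{row}q_s=j,\qquad \operatorname{col}p_c\le\operatorname{col}q_c .$$
Its *weight* is $r=\sum_c(\operatorname{col}q_c-\operatorname{col}p_c+1)$. For $\varsigma=0,1,2$ define
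$$t_{ij;\varsigma}=\delta_{ij}+\sum_{\text{chains}}(-1)^{r-s}u^{-r}\prod_{c=1}^{s-1}\Big(\mathbf 1_{\operatorname{col}q_c<\operatorname{col}p_{c+1}}-\mathbf 1_{\operatorname{row}q_c\le\varsigma}\Big)\,X_{p_1q_1}\cdots X_{p_sq_s}.\tag{1}$$
The coefficients $t_{ij;\varsigma}^{(r)}$ are the elements so named in [BBG, §4].

### The shifted Yangian

Put $\eta=(-1)^{|1|}$. The superalgebra $Y_\sigma$ has generators $y_{ij}^{(r)}$ for $r>s_{ij}$, of parity $|i|+|j|$. We also write $d_1,e,f,d_2$ for $y_{11},y_{12},y_{21},y_{22}$. Put $d_i=1+\sum_{r\ge1}d_i^{(r)}u^{-r}$ and $\tilde d_i=d_i^{-1}$. The relations are
$$\begin{gathered}
{}[d_i^{(r)},d_j^{(s)}]=[e^{(r)},e^{(s)}]=[f^{(r)},f^{(s)}]=0,\qquad [e^{(r)},f^{(s)}]=\eta\,(\tilde d_1d_2)^{(r+s-1)},\\
[d_i,e^{(s)}]=\eta\, d_i\sum_{r\ge1}e^{(r+s-1)}u^{-r},\qquad [d_i,f^{(s)}]=-\eta\sum_{r\ge1}f^{(r+s-1)}u^{-r}\,d_i .
\end{gathered}\tag{2}$$

For a $2\times2$ matrix $M$ with $M_{11}$ invertible, collect the entries of its Gauss factorization in the matrix
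$$G(M)=\begin{pmatrix}M_{11}&M_{11}^{-1}M_{12}\\ M_{21}M_{11}^{-1}&M_{22}-M_{21}M_{11}^{-1}M_{12}\end{pmatrix}.$$
For each column $c$, let $M_c$ be the $2\times2$ matrix with entries $\delta_{ij}+u^{-1}E_{pq}$, where $p,q$ are the boxes of column $c$ in rows $i,j$. The term $E_{pq}$ is omitted if either box is missing. Let $M^\circ=M_{s_{21}+1}\cdots M_{s_{21}+k}$.

**Fact** ([Naz], [Go, Theorem 3]). *The coefficients $G(M^\circ)_{ij}^{(r)}$, in the role of $y_{ij}^{(r)}$, satisfy (2) for all positive superscripts.*

Indeed, $M^\circ$ is the image of the generating matrix of $Y(\mathfrak{gl}_{1|1})$ under the iterated coproduct and evaluation, and (2) are Gow's relations. The two choices of parity are exchanged by $u\mapsto-u$.

The products of the $M_c$ over the short columns on the left and on the right are $\operatorname{diag}(1,\alpha)$ and $\operatorname{diag}(1,\beta)$ respectively. Here $\alpha,\beta$ are polynomials in $u^{-1}$ of degrees $s_{21},s_{12}$, with coefficients central in $U(\mathfrak h)$. Define $\operatorname{ev}:Y_\sigma\to U(\mathfrak h)$ by
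$$\operatorname{ev}(y_{ij}^{(r)})=\big(\operatorname{diag}(1,\alpha)\,G(M^\circ)\operatorname{diag}(1,\beta)\big)_{ij}^{(r)}=G(M_1\cdots M_l)_{ij}^{(r)}.\tag{3}$$
The second equality is immediate from the definition of $G$.

To see that (3) respects (2), start from the Fact and make the substitutions
$$d_2\mapsto\alpha\beta d_2,\qquad e^{(r)}\mapsto\sum_b\beta^{(b)}e^{(r-b)}\ \ (r>s_{12}),\qquad f^{(s)}\mapsto\sum_a\alpha^{(a)}f^{(s-a)}\ \ (s>s_{21}).$$
All superscripts remain positive. Both sides of the $[e,f]$ relation become $\eta(\alpha\beta\tilde d_1d_2)^{(r+s-1)}$, and the other relations persist by linearity.

This is the map $\operatorname{ev}_\sigma^l$ of [BBG, §3], where each application of $\Delta_-$ or $\Delta_+$ supplies one factor of $\alpha$ or $\beta$. The *shifted Yangian of level $l$* is $Y_\sigma^l=\operatorname{ev}(Y_\sigma)$.

### Statement

Put $w_{11}=t_{11;0}$, and $w_{ij}=t_{ij;1}$ for $(i,j)\ne(1,1)$.

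**Theorem.**

**(a)** *For $r>s_{ij}$ we have $w_{ij}^{(r)}\in W$ and $\mu(w_{ij}^{(r)})=\operatorname{ev}(y_{ij}^{(r)})$. For $r>0$ we have $t_{ii;i}^{(r)}\in W$ and $\mu(t_{ii;i}^{(r)})=-\operatorname{ev}(\tilde d_i^{(r)})$.*

**(b)** *The ordered supermonomials in the $w_{ij}^{(r)}$ with $s_{ij}<r\le n_{ij}$, for any fixed order, form a basis of $W$.*

**(c)** *The Miura transform restricts to an isomorphism $W\to Y_\sigma^l$.*

**(d)** *The kernel of $\operatorname{ev}$ is the two-sided ideal generated by the $d_1^{(r)}$ with $r>k$. Hence $W\cong Y_\sigma/(d_1^{(r)}:r>k)$.*

The minus sign in (a) corrects a misprint in the arXiv text of [BBG]. It is forced, since (1) gives $t_{11;1}^{(1)}=t_{11;0}^{(1)}$, whereas $\tilde d_1^{(1)}=-d_1^{(1)}$.

## 3. The W-algebra is a centralizer

Let $\varepsilon$ be an even variable of degree $0$ with $\varepsilon^2=0$, and form the Lie superalgebra $\mathfrak g\oplus\mathfrak g\varepsilon$. Put
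$$\mathcal U=U(\mathfrak g\oplus\mathfrak g\varepsilon),\qquad \mathcal R=U(\mathfrak p\oplus\mathfrak g\varepsilon).$$
By the PBW theorem, $\mathcal U=\mathfrak m_\chi\mathcal U\oplus\mathcal R$. The projection $\operatorname{pr}:\mathcal U\to\mathcal R$ is right $\mathcal R$-linear. On $U(\mathfrak g)$ it has image $U(\mathfrak p)$ and kernel $\mathfrak m_\chi U(\mathfrak g)$.

The Casimir tensor $\sum e_{ab}\otimes E_{ba}$ is $\mathfrak g$-invariant. So the even element $\Omega=\sum_{a,b}e_{ab}\cdot(E_{ba}\varepsilon)$ of $\mathcal U$ commutes with $U(\mathfrak g)$. Define
$$\omega=\operatorname{pr}\Omega=e\varepsilon+\sum_{\operatorname{col}a\le\operatorname{col}b}e_{ab}\cdot(E_{ba}\varepsilon),\qquad Dy=\omega y-y\omega .\tag{4}$$
Then $D$ is a derivation of $\mathcal R$, with no signs in its Leibniz rule. Let $\Theta$ be the matrix with $\Theta_{pq}=E_{pq}\varepsilon$ if $\operatorname{col}p<\operatorname{col}q$, and $\Theta_{pq}=0$ otherwise.

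**Lemma 1.** *For $y\in U(\mathfrak p)$,*
$$Dy=\sum_{\operatorname{col}a>\operatorname{col}b}\operatorname{pr}\big(y\,(e_{ab}-\chi(e_{ab}))\big)\,\Theta_{ba}.\tag{5}$$
*Consequently $W$ is the centralizer of $\omega$ in $U(\mathfrak p)$.*

*Proof.* We have
$$\omega y=\operatorname{pr}(\Omega y)=\operatorname{pr}(y\Omega)=y\omega+\operatorname{pr}\big(y(\Omega-\omega)\big),$$
which is (5). The nonzero $\Theta_{ba}$ are linearly independent over $U(\mathfrak p)$ by the PBW theorem. So $Dy=0$ if and only if $\operatorname{pr}(y\,\mathfrak m_\chi)=0$. ∎

**Lemma 2.** *Let $x\in\mathfrak g$ be even, and let $\mathfrak p^x$ be its centralizer in $\mathfrak p$. The centralizer of $x\varepsilon$ in $U(\mathfrak p)$ is $U(\mathfrak p^x)$.*

*Proof.* Since $[x\varepsilon,z]=[x,z]\varepsilon$, the algebra $U(\mathfrak p^x)$ commutes with $x\varepsilon$.

Conversely, suppose $y\in U(\mathfrak p)$ commutes with $x\varepsilon$. Let $\bar y\in S^N(\mathfrak p)$ be its symbol for the standard PBW filtration. Extend a parity-homogeneous basis of $\mathfrak p^x$ to one of $\mathfrak p$ by vectors $z_1,z_2,\dots$. Taking symbols in $[x\varepsilon,y]=0$ gives
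$$\sum_\nu\big([x,z_\nu]\varepsilon\big)\,\frac{\partial\bar y}{\partial z_\nu}=0\qquad\text{in }S(\mathfrak p\oplus\mathfrak g\varepsilon),$$
with left derivatives. The $[x,z_\nu]$ are linearly independent, so each $\partial\bar y/\partial z_\nu$ vanishes. Thus $\bar y\in S(\mathfrak p^x)$. Subtract from $y$ an element of $U(\mathfrak p^x)$ with the same symbol, and induct on $N$. ∎

**Lemma 3.** *Let $0\ne y\in W$. Then:*

(i) *the top-degree component of $y$ lies in $U(\mathfrak p^e)$;*

(ii) *$\mu(y)\ne0$.*

*Proof.* (i) In (4), the term $e\varepsilon$ has degree $1$ and the rest of $\omega$ has degree $0$. So the top component of $y$ commutes with $e\varepsilon$. Apply Lemma 2.

(ii) Let $h=\sum_p\operatorname{col}(p)\,e_{pp}$, so that $\mathfrak p^h=\mathfrak h$. The functional $x\mapsto\operatorname{str}(xh)$ is a character of $\mathfrak p$. Hence for $z\in\mathbb C$ there is a degree-preserving automorphism $\tau_z$ of $\mathcal R$ that fixes $\mathfrak g\varepsilon$ and sends $x\in\mathfrak p$ to $x+z\operatorname{str}(xh)$. By (4),
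$$\tau_z(\omega)=\omega+z\,h\varepsilon .$$
The nonzero polynomial $\tau_z(y)$ in $z$ commutes with this element. So its leading coefficient commutes with $h\varepsilon$, and lies in $U(\mathfrak h)$ by Lemma 2. If $\mu(y)=0$, then $y$ lies in $U(\mathfrak p)_{>0}$, and so does every coefficient of $\tau_z(y)$. This is a contradiction. ∎

## 4. The invariants

Let $T$ be the $2\times2$ matrix $(t_{ij;0})$.

**Lemma 4.** *We have $(w_{ij})=G(T)$ and $t_{ii;i}=2-w_{ii}^{-1}$.*

*Proof.* Fix $\varsigma\in\{1,2\}$ and put $v_{ij}=t_{ij;\varsigma-1}-\delta_{ij}$. In passing from $\varsigma-1$ to $\varsigma$, the $c$th bracket in (1) acquires the extra term $-\mathbf 1_{\operatorname{row}q_c=\varsigma}$. Expand the product, and cut each chain wherever this term is chosen. This gives
$$t_{ij;\varsigma}-\delta_{ij}=v_{ij}+\sum_{N\ge1}(-1)^Nv_{i\varsigma}v_{\varsigma\varsigma}^{N-1}v_{\varsigma j}=v_{ij}-v_{i\varsigma}(1+v_{\varsigma\varsigma})^{-1}v_{\varsigma j}.$$
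For $\varsigma=1$ and $(i,j)\ne(1,1)$, this says $t_{ij;1}=G(T)_{ij}$. For $i=j=\varsigma$, the right side is $1-w_{ii}^{-1}$. ∎

Let $A=X+K^t$, a matrix indexed by boxes, where $t$ denotes transpose. We apply $D$ to matrices entrywise and to Laurent series in $u^{-1}$ coefficientwise.

**Lemma 5.** $DA=A\Theta-\Theta A$.

*Proof.* If $\operatorname{col}p>\operatorname{col}q$, then $A_{pq}$ is a scalar and $DA_{pq}=0$. The $(p,q)$ entries of $A\Theta$ and $\Theta A$ also vanish, because $A_{ab}=0$ whenever $\operatorname{col}a\ge\operatorname{col}b+2$.

Now let $\operatorname{col}p\le\operatorname{col}q$. Write $A=A^0+\operatorname{diag}(\rho_a)$, so that $A^0_{ab}=\operatorname{pr}E_{ab}$. For $y=E_{pq}$, the coefficient of $\Theta_{ba}$ in (5) is the image under $\operatorname{pr}$ of
$$[E_{pq},e_{ab}]=\delta_{qa}E_{pb}-\delta_{pb}(-1)^{(|p|+|a|)(|a|+|q|)}E_{aq}.$$
The sign here is the one for interchanging $\Theta_{pa}$ and $E_{aq}$. Therefore
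$$DA_{pq}=(A^0\Theta-\Theta A^0)_{pq}+\sum_a[\Theta_{pa},A^0_{aq}].$$
The last bracket vanishes unless $\operatorname{col}p<\operatorname{col}a\le\operatorname{col}q$. In that case it equals $[E_{pa},E_{aq}]\varepsilon=(-1)^{|a|}\Theta_{pq}$. So the sum is $(\rho_p-\rho_q)\Theta_{pq}$, which turns $A^0$ into $A$. ∎

**Proposition 6.** *For $r>s_{ij}$ we have $w_{ij}^{(r)}\in W$.*

*Proof.* Assume first that $k>0$. Let $\Lambda$ and $\Gamma$ be the two-column numerical matrices whose $i$th columns are the unit vectors of the first and of the last box of row $i$, respectively. Then $\Lambda^t\Lambda=\Gamma^t\Gamma=1$, and
$$K\Lambda=0,\qquad K^t\Gamma=0,\qquad K^tK=1-\Lambda\Lambda^t,\qquad KK^t=1-\Gamma\Gamma^t .$$
Call a matrix indexed by boxes *raising* if its $(p,q)$ entry vanishes unless $\operatorname{col}p<\operatorname{col}q$. Put $B=u+X$. The matrices $BK$ and $KB$ are raising, hence nilpotent. So the following matrices are polynomial in $u$:
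$$L=\Lambda^t(1+BK)^{-1},\qquad R=(1+KB)^{-1}\Gamma,\qquad P=\Lambda^tBR=LB\Gamma .$$

*Step 1: $P$ is a rescaling of $T$.* Expanding the geometric series gives
$$P_{ij}=\sum(-1)^{N-1}B_{p_1q_1}\cdots B_{p_Nq_N},$$
where $p_1$ is the first box of row $i$, $q_N$ is the last box of row $j$, and $p_{c+1}$ is the right neighbour of $q_c$.

In each factor choose either $u\delta_{pq}$ or $X_{pq}$. The pairs where $X$ is chosen form a chain from row $i$ to row $j$ in which each pair lies strictly to the right of the previous one. Every such chain arises exactly once, by filling the gaps along the rows with factors $u$. If the chain has $s$ pairs and weight $r$, there are $n_{ij}-r$ factors $u$, so $N=s+n_{ij}-r$. Choosing $u$ throughout is possible exactly when $i=j$. Comparison with (1) gives
$$P_{ij}=-(-u)^{n_{ij}}\,t_{ij;0}.$$
By Lemma 4 it follows that
$$G(P)=\begin{pmatrix}-(-u)^kw_{11}&(-u)^{s_{12}}w_{12}\\ (-u)^{s_{21}}w_{21}&-(-u)^lw_{22}\end{pmatrix}.\tag{6}$$

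*Step 2: computing $DP$.* Multiply $R+KBR=\Gamma$ on the left by $\Gamma^t$ and by $K^t$. Multiply $L+LBK=\Lambda^t$ on the right by $\Lambda$ and by $K^t$. Since $u+A=B+K^t$, the four results are
$$\Gamma^tR=1,\qquad (u+A)R=\Lambda P,\qquad L\Lambda=1,\qquad L(u+A)=P\Gamma^t .$$
Apply $D$ to the second identity and multiply on the left by $L$. The term $L(u+A)\,DR=P\,D(\Gamma^tR)$ vanishes. Lemma 5 gives $DA=(u+A)\Theta-\Theta(u+A)$, so
$$DP=L\,(DA)\,R=P\,(\Gamma^t\Theta R)-(L\Theta\Lambda)\,P .\tag{7}$$

*Step 3: using the shape of the pyramid.* The matrices $\Theta(1+KB)^{-1}$ and $(1+BK)^{-1}\Theta$ are raising. Row 1 ends no later than row 2, and begins no earlier. Hence
$$\Gamma^t\Theta R=\begin{pmatrix}0&\psi\\0&0\end{pmatrix},\qquad L\Theta\Lambda=\begin{pmatrix}0&0\\ \varphi&0\end{pmatrix}$$
for some polynomials $\varphi,\psi\in\mathcal R[u]$. Now (7) reads
$$DP_{11}=0,\qquad DP_{12}=P_{11}\psi,\qquad DP_{21}=-\varphi P_{11},\qquad DP_{22}=P_{21}\psi-\varphi P_{12}.$$
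By the Leibniz rule,
$$D\,G(P)=\begin{pmatrix}0&\psi\\-\varphi&0\end{pmatrix}.$$
Compare this with (6). The diagonal entries give $Dw_{11}=Dw_{22}=0$. Since $\psi$ and $\varphi$ contain no negative powers of $u$, the other entries give $Dw_{12}^{(r)}=0$ for $r>s_{12}$ and $Dw_{21}^{(r)}=0$ for $r>s_{21}$. Lemma 1 finishes the proof for $k>0$.

If $k=0$, then $w_{11}=1$, $w_{12}=w_{21}=0$ and $w_{22}=t_{22;0}$. Run the same calculation with only the columns of $\Lambda$ and $\Gamma$ belonging to row 2. Then $P=-(-u)^lw_{22}$, and both parenthesized factors on the right of (7) vanish. So $Dw_{22}=0$. ∎

## 5. Proof of the theorem

**(a)** Proposition 6 gives $w_{ij}^{(r)}\in W$. Apply $\mu$ to (1) with $\varsigma=0$. A chain survives only if each of its pairs lies in a single column and these columns strictly increase. Thus
$$\mu(T)=M_1\cdots M_l .$$
Since $G$ commutes with algebra homomorphisms, Lemma 4 and (3) give $\mu(w_{ij}^{(r)})=\operatorname{ev}(y_{ij}^{(r)})$. The claims about $t_{ii;i}$ follow from $t_{ii;i}=2-w_{ii}^{-1}$.

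**(b)** We recall the centralizer of a matrix with two Jordan blocks. Split a matrix $Z$ into four blocks according to the rows of the pyramid. The equation $KZ=ZK$ says that each block is constant along its diagonals, and vanishes on every diagonal that misses the first row or the last column of that block. So the elements
$$x_{ij}^{(r)}=\sum_{\substack{\operatorname{row}p=i,\ \operatorname{row}q=j\\ \operatorname{col}q-\operatorname{col}p=r-1}}E_{pq}\qquad(s_{ij}<r\le n_{ij})$$
form a basis of $\mathfrak g^e=\mathfrak p^e$.

In (1), a chain with $s$ pairs and weight $r$ contributes in degree $r-s$. So for $s_{ij}<r\le n_{ij}$ the top component of $w_{ij}^{(r)}$ is $(-1)^{r-1}x_{ij}^{(r)}$, plus a constant if $r=1$ and $i=j$. By the PBW theorem for $\mathfrak p^e$, the top components of the supermonomials in (b) form a homogeneous basis of $U(\mathfrak p^e)$. In particular, those supermonomials are linearly independent.

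Now let $0\ne y\in W$. By Lemma 3(i), some linear combination of these supermonomials has the same top component as $y$. Subtracting it and inducting on the top degree shows that they span $W$.

**(c)** By (a) and (b), the $w_{ij}^{(r)}$ with $r>s_{ij}$ generate $W$. By (a), their images generate $Y_\sigma^l$. Hence $\mu(W)=Y_\sigma^l$. Injectivity is Lemma 3(ii).

**(d)** Let $\bar Y=Y_\sigma/(d_1^{(r)}:r>k)$. The series $\operatorname{ev}(d_1)=M^\circ_{11}$ has degree at most $k$ in $u^{-1}$, so $\operatorname{ev}$ factors through $\bar Y$.

Filter $\bar Y$ by giving $y_{ij}^{(r)}$ degree $r-1$, and use the same letters for the images of the generators in $\operatorname{gr}\bar Y$. On the right sides of (2), products of two or more generators have lower degree. So in $\operatorname{gr}\bar Y$ we have
$$\begin{gathered}{}[d_i^{(r)},e^{(s)}]=\eta\, e^{(r+s-1)},\qquad [d_i^{(r)},f^{(s)}]=-\eta f^{(r+s-1)},\\ [e^{(r)},f^{(s)}]=\eta\,\big(d_2^{(r+s-1)}-d_1^{(r+s-1)}\big),\end{gathered}$$
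and the remaining brackets vanish. The generators therefore span a Lie superalgebra, and their ordered supermonomials span $\operatorname{gr}\bar Y$.

Since $d_1^{(r)}=0$ for $r>k=n_{11}$, we find successively in $\operatorname{gr}\bar Y$ that
$$\begin{aligned}
e^{(r)}&=\eta\,[d_1^{(r-s_{12})},e^{(s_{12}+1)}]=0&&(r>n_{12}),\\
f^{(r)}&=-\eta\,[d_1^{(r-s_{21})},f^{(s_{21}+1)}]=0&&(r>n_{21}),\\
d_2^{(r)}&=d_1^{(r)}+\eta\,[e^{(r-s_{21})},f^{(s_{21}+1)}]=0&&(r>n_{22}).
\end{aligned}$$
Hence the ordered supermonomials in the $y_{ij}^{(r)}$ with $s_{ij}<r\le n_{ij}$ span $\operatorname{gr}\bar Y$, and so they span $\bar Y$. Their images under $\operatorname{ev}$ are linearly independent by (a), (b) and (c). Therefore $\operatorname{ev}$ is injective on $\bar Y$. ∎
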